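\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Pressureless magneto--hydrodynamics]{A short proof of the asymptotics for pressureless magneto--hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{rotating pressureless gas, life span, oscillations, change of time}
\subjclass[2020]{Primary 35B40; Secondary 76U05, 76W05}

\maketitle

{\small{\bf Abstract.}
Gallagher and Saint-Raymond showed that a planar pressureless gas in a strong magnetic field $\e^{-1}b(x)$ stays regular for a time independent of $\e$, and they described its oscillations. We give a short proof of these results. Once each trajectory is parametrized by its own phase, all the estimates follow from a single integration by parts. We also obtain the exact limit of the life span. The formulas printed in their preprint for the phase and for the density need correcting, as do two regularity assertions. We prove the corrected statements and show by examples that the corrections are necessary.}

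\medskip

{\small{\bf R\'esum\'e.}
Nous donnons une preuve courte des r\'esultats de Gallagher et Saint-Raymond sur les gaz sans pression fortement magn\'etis\'es. Chaque trajectoire \'etant param\'etr\'ee par sa phase, une seule int\'egration par parties suffit. Nous d\'eterminons la limite du temps de vie et rectifions quelques points des \'enonc\'es d'origine.}

\section{Introduction}

This paper gives a simple proof of the main results of Gallagher and Saint-Raymond \cite[Theorems 2--4]{GSR} on a pressureless gas in a strong magnetic field of variable intensity.

In such a field, neighbouring particles rotate with different frequencies, and the gradient of the velocity becomes large. The idea of \cite{GSR}, which we keep, is to work in $L^\infty$ along the characteristics. The difficulty is then to control the differential of the flow. In \cite{GSR} the trajectories are expanded up to $O(\e^2)$ by repeated non-stationary phase estimates, and their differential is bounded by a Gronwall argument. An ansatz for that differential is then justified by a second Gronwall argument, after a computation in which the resonant terms cancel. Finally the inverse flow is expanded. We know of no other proof.

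We replace those steps by a change of time. Taking a fast angle as the independent variable is a classical device in averaging theory. For magnetized particles it is used, with numerical aims, by Chartier, Crouseilles, Lemou, M\'ehats and Zhao \cite[Section 4]{C3D}; see \cite{C2D} for a planar version with frozen frequency. Our integration by parts is the usual passage to the guiding centre (see for instance \cite{FR}). The observation made here is that, in the new time, the guiding centre identity can be differentiated with respect to the initial position without losing a power of $\e$. The differential of the flow is then given by the chain rule. No result from the papers just cited is used in the proofs.

\subsection{The model}

For $t>0$ and $x\in\R^2$, the density and the velocity satisfy
\begin{equation}\label{Euler}
\begin{gathered}
\p_t\rho+\nabla\cdot(\rho u)=0,\qquad
\p_tu+(u\cdot\nabla)u+\frac b\e\,u^\perp=0,\\
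(\rho,u)_{|t=0}=(\rho_0,u_0),
\end{gathered}
\end{equation}
where $u^\perp=(u_2,-u_1)$ and
\begin{gather}
b\in C^\infty(\R^2)\cap W^{2,\infty}(\R^2),\tag{H0}\\
b_-=\inf b>0.\tag{H1}
\end{gather}
This is the form of the pressureless Euler system solved in \cite{GSR}. The conservative form is treated in Remark~\ref{conservative}. For noninteger $s$, $W^{s,\infty}$ denotes the H\"older space.

We identify $\R^2$ with $\mathbf C$, so that
$$v^\perp=-iv,\qquad e^{i\theta}v=v\cos\theta-v^\perp\sin\theta.$$
A dot is the real scalar product, $(v\otimes w)h=(w\cdot h)v$, and matrices carry the operator norm. We set
$$a=1/b,\qquad k=\nabla\log b.$$
By (H0) and (H1), the functions $a$, $k$ and $\nabla a=-ak$ are bounded and Lipschitz.

\subsection{Formal analysis}

Two observations explain the results and guide the proof.

First, two neighbouring particles describe almost the same curve, up to a translation, but they do not keep the same pace. If they are compared at equal phases, the flow is close to the identity. If they are compared at equal times, one of them is ahead of the other. This adds to the differential of the flow a term of rank one, directed along the velocity.

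Second, a particle located at $x$ with velocity $v$ turns around the point $x-\e v^\perp/b(x)$. Its mean angular frequency is the value of $b/\e$ at that point, namely $b(x)/\e-k(x)\cdot v^\perp+O(\e)$. This frequency hardly changes, since the centre drifts along a level line of $b$. Multiplying it by $t$ should therefore give the phase.

\subsection{Main results}

In the three theorems, $b$ satisfies (H0) and (H1), $s\geq1$, $u_0\in W^{s,\infty}(\R^2)$ and $0\leq\rho_0\in W^{s-1,\infty}(\R^2)$. We define
$$T^*=\Big(\sup_{\R^2}|u_0|\,|\nabla\log b|\Big)^{-1}\in\,]0,+\infty].$$

\begin{Thm}\label{existence}
For every $T<T^*$ there is $\e_T>0$ such that, for $\e\leq\e_T$, System \eqref{Euler} has a unique solution $(\rho_\e,u_\e)$ in $L^\infty([0,T],L^\infty\times W^{1,\infty})$. It belongs to
$$L^\infty\big([0,T],W^{s-1,\infty}(\R^2)\times W^{s,\infty}(\R^2)\big)$$
if $b\in W^{s,\infty}$, which is automatic for $s\leq2$. In all cases it has this regularity locally in space.

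If $T>T^*$ and $\e$ is small enough, there is no solution in $L^\infty([0,T],L^\infty\times W^{1,\infty})$.
\end{Thm}

\begin{Thm}\label{velocity}
Let $T<T^*$ and $\e\leq\e_T$. The equation
\begin{equation}\label{theta}
\theta_\e=\frac{bt}\e-t\,u_0\cdot\nabla\log b\,\sin\theta_\e
-t\,u_0^\perp\cdot\nabla\log b\,\cos\theta_\e
\end{equation}
defines a unique real function $\theta_\e$ on $[0,T]\times\R^2$, and
$$\big\|u_\e-(u_0\cos\theta_\e-u_0^\perp\sin\theta_\e)\big\|_{L^\infty([0,T]\times\R^2)}\leq C_T\,\e.$$
If $T^*<\infty$, the family $(u_\e)$ is bounded in $L^\infty([0,T],W^{r,\infty})$ for no $r>0$.
\end{Thm}

\begin{Thm}\label{density}
Let $T<T^*$. As $\e\to0$,
$$\rho_\e-\frac{\rho_0}{1+t\,u_0\cdot\nabla\log b\,\cos\theta_\e-t\,u_0^\perp\cdot\nabla\log b\,\sin\theta_\e}\longrightarrow0$$
in $L^\infty([0,T]\times\R^2)$ if $\rho_0$ is uniformly continuous, which is automatic for $s>1$. In all cases the convergence holds in $L^\infty([0,T],L^p_{loc})$ for $1\leq p<\infty$. It is also uniform, with rate $O(\e)$, if the numerator $\rho_0$ is evaluated at the foot of the characteristic.
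\end{Thm}

These are Theorems 2, 3 and 4 of \cite{GSR}, with the optimal $T^*$ and with four amendments. We refer throughout to the arXiv text, and make no claim about the formulas in the journal version.
\begin{itemize}
\item[(a)] The last term of \eqref{theta} is printed there with a plus sign.
\item[(b)] There $\rho_0$ is multiplied by the denominator in Theorem~\ref{density}, instead of being divided by it.
\item[(c)] Uniform convergence of the density is asserted there for discontinuous $\rho_0$ as well.
\item[(d)] Global $W^{s,\infty}$ regularity is asserted there for $s>2$ under (H0) and (H1) alone.
\end{itemize}
On each of these points the printed statement is false, as shown in the Appendix. The proofs do not depend on the Appendix.

Section 2 introduces the change of time and the identity on which everything rests. In Section 3 we deduce the differential of the flow and Theorem~\ref{existence}. In Section 4 the same identity gives the phase, hence Theorems~\ref{velocity} and~\ref{density}.

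\section{Reformulation of the system}

We omit the index $\e$, except in $\theta_\e$, and we fix any $T>0$. The constants $C$, and those implied by $O(\cdot)$, depend only on $T$, $b_-$, $\|b\|_{W^{2,\infty}}$ and $\|u_0\|_{W^{1,\infty}}$. Once we assume $T<T^*$, they may also depend on $T/T^*$. The parameter $\e$ is small in terms of the same quantities.

\subsection{The trajectories}

Define $X(t,x)$ and $V(t,x)$ by
\begin{equation}\label{traj}
\p_tX=V,\qquad \p_tV=\frac i\e\,b(X)V,\qquad (X,V)_{|t=0}=(x,u_0(x)).
\end{equation}
Since $|V|$ is conserved, they exist for all times, and
\begin{equation}\label{phi}
V=e^{i\phi}u_0(x),\qquad \phi(t,x)=\frac1\e\int_0^tb(X(t',x))\,dt'.
\end{equation}
We recall the method of characteristics for Lipschitz fields.

\begin{Lem}\label{char}
System \eqref{Euler} has a solution in $L^\infty([0,T],L^\infty\times W^{1,\infty})$ if and only if $(t,x)\mapsto(t,X(t,x))$ is a bi-Lipschitz bijection of $[0,T]\times\R^2$. The solution is then unique, and
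\begin{equation}\label{solution}
u(t,X)=V,\qquad \rho(t,X)=\rho_0/J,\qquad\text{where } J=\det DX.
\end{equation}
\end{Lem}

\begin{proof}
If $Y$ is the flow of a field $u\in L^\infty([0,T],W^{1,\infty})$, then $(t,x)\mapsto(t,Y)$ is a bi-Lipschitz bijection. Let $m$ and $f$ be bounded. Changing variables in the weak formulation, with Lipschitz test functions, gives
\begin{equation}\label{transport}
\p_tm+\nabla\cdot(mu)=f\iff \p_t\big(m(t,Y)\det DY\big)=f(t,Y)\det DY.
\end{equation}
If $(\rho,u)$ solves \eqref{Euler}, then $u$ is also Lipschitz in time. By the chain rule, $(Y,u(t,Y))$ solves \eqref{traj} for almost every $x$, hence for every $x$ by continuity. Together with \eqref{transport} for $m=\rho$, this gives $Y=X$ and \eqref{solution}.

Conversely, suppose that $(t,x)\mapsto(t,X)$ is a bi-Lipschitz bijection. Then $V$ is Lipschitz by \eqref{phi}, so \eqref{solution} defines a bounded Lipschitz field with flow $X$, and a bounded density. The chain rule and \eqref{transport} give \eqref{Euler}.
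\end{proof}

\begin{Rem}\label{conservative}
Suppose that the second equation of \eqref{Euler} is replaced by
$$\p_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\e^{-1}b\rho u^\perp=0.$$
By \eqref{transport} with $m=\rho$ and $m=\rho u$, this amounts to requiring \eqref{traj} only for almost every $x$ such that $\rho_0(x)>0$. Hence \eqref{solution} solves the conservative system, and any other solution in the same class has the same $\rho$ and $\rho u$. In \cite{GSR} the conservative system is displayed with the opposite sense of rotation. The reflection $x_2\mapsto-x_2$ exchanges the two conventions.
\end{Rem}

\subsection{The phase as time variable}

Since $\p_t\phi\geq b_-/\e$, the map $t\mapsto\phi(t,x)$ has an inverse $\sigma\mapsto\tau(\sigma,x)$ on $[0,+\infty[$. The position and the velocity at phase $\sigma$ are
$$Z(\sigma,x)=X(\tau(\sigma,x),x),\qquad W(\sigma,x)=e^{i\sigma}u_0(x),$$
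and we have
\begin{equation}\label{newtime}
\p_\sigma Z=\e\,a(Z)W,\qquad \p_\sigma\tau=\e\,a(Z).
\end{equation}
The gain is that $W$ is explicit, and that its $x$-derivative is bounded independently of $\e$. To cover the times $t\leq T$, it is enough to consider
$$0\leq\sigma\leq T\|b\|_{L^\infty}/\e,$$
which we do from now on. Since $W=\p_\sigma W^\perp$ and $\p_\sigma(a(Z))=-\e\,(a^2k)(Z)\cdot W$, an integration by parts gives
\begin{equation}\label{key}
Z-x=\e\Big[a(Z)W^\perp\Big]_0^\sigma+\e^2\int_0^\sigma\big((a^2k)(Z)\cdot W\big)\,W^\perp\,d\sigma'.
\end{equation}

\subsection{A priori estimates}

The functions $X$, $Z$ and $\tau$ depend smoothly on their time variable and on the pair $(x,u_0(x))$. They are thus locally Lipschitz. At each point where $u_0$ is differentiable, they are differentiable in $x$ for all times, with derivatives continuous in time. All $x$-derivatives below are taken at such points, which form a set of full measure.

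\begin{Lem}\label{apriori}
We have $Z=x+O(\e)$ and $DZ=\Id+O(\e)$. In particular $X=x+O(\e)$ for $t\leq T$.
\end{Lem}

\begin{proof}
The first estimate follows from \eqref{key}, because $\e\sigma\leq C$. Now fix $x$, let $M=\sup_\sigma|DZ-\Id|$, which is finite, and differentiate \eqref{key} in $x$. The functions $a$, $a^2k$ and $W$ are bounded, and so are their first space derivatives. The derivatives of the bracket and of the integrand are therefore at most $C(1+M)$. Hence $M\leq C\e(1+M)$, and $M\leq2C\e$ as soon as $C\e\leq1/2$.
\end{proof}

\section{Study of the flow}

\subsection{Asymptotics of $DX$}

The following expansion is the central estimate of \cite{GSR} (Lemma 4 there).

\begin{Prop}\label{DX}
For $0\leq t\leq T$,
$$DX=\Id+t\,V\otimes k(x)+O(\e),\qquad J=1+t\,k(x)\cdot V+O(\e).$$
\end{Prop}

\begin{proof}
By \eqref{newtime}, $\tau=\e\int_0^\sigma a(Z)\,d\sigma'$. Lemma~\ref{apriori} gives $\tau=\e\sigma a(x)+O(\e)$ and
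$$\nabla\tau=\e\int_0^\sigma (DZ)^{\mathsf T}\,\nabla a(Z)\,d\sigma'
=\e\sigma\nabla a(x)+O(\e)=-\tau\,k(x)+O(\e).$$
Differentiating $Z=X(\tau,x)$, we find $DX=DZ-V\otimes\nabla\tau$ at $t=\tau$, which proves the first formula. The second follows from $\det(\Id+v\otimes w)=1+v\cdot w$.
\end{proof}

\subsection{The life span: proof of Theorem \ref{existence}}

\emph{Existence and uniqueness.} Let $T<T^*$. Since $|V|=|u_0(x)|$, Proposition~\ref{DX} gives, for small $\e$,
$$|DX-\Id|\leq T/T^*+C\e\leq\tfrac12(1+T/T^*)<1.$$
Thus $x\mapsto X(t,x)-x$ is a contraction of $\R^2$, uniformly for $t\leq T$. By the fixed point theorem, $X(t,\cdot)$ is a bijection, and it is uniformly bi-Lipschitz. As $\p_tX$ is bounded, Lemma~\ref{char} applies.

\smallskip
\emph{Regularity.} Fix $\e$ and assume $b\in W^{s,\infty}$. The vector field in \eqref{traj} is of class $W^{s,\infty}$ on each invariant set $\{|V|<R\}$. By the usual dependence on initial data, $X-x$ and $V$ are bounded in $W^{s,\infty}$ for $t\leq T$. For $s\geq1$, the bi-Lipschitz bijections in $\Id+W^{s,\infty}$ form a group, and composition with them preserves $W^{s,\infty}$ and $W^{s-1,\infty}$. Since $J$ is bounded below, \eqref{solution} gives the stated regularity. If $b\notin W^{s,\infty}$, the same argument applies on bounded sets, because $b$ is smooth and $X-x$ is bounded.

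\smallskip
\emph{Optimality of $T^*$.} Let $T>T^*$. Choose $t_0<T$ and a point $x$ of differentiability of $u_0$ such that $t_0|u_0(x)||k(x)|>1$. During $[t_0,t_0+2\pi\e/b_-]$ the vector $V$ makes a full turn, so at some time it points opposite to $k(x)$. At that time $J<0$ by Proposition~\ref{DX}, if $\e$ is small. Since $J(0,x)=1$, there is $t<T$ with $J(t,x)=0$. Then $X(t,\cdot)$ is not bi-Lipschitz, and Lemma~\ref{char} excludes a solution. \qed

\section{Asymptotics of the velocity and of the density}

\subsection{The phase along a trajectory}

We express the phase in terms of the current position of the particle, so that the inverse flow will not have to be expanded.

\begin{Prop}\label{phase}
For $0\leq t\leq T$,
$$\phi+t\,k(x)\cdot V^\perp=\frac{t\,b(X)}\e+O(\e).$$
\end{Prop}

\begin{proof}
Fix $x$ and write $k=k(x)$. By Lemma~\ref{apriori}, replacing $Z$ by $x$ on the right-hand side of \eqref{key} costs $O(\e^2)$. Take the scalar product with $\nabla b(x)=b(x)k$ and use Taylor's formula on the left:
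$$b(Z)-b(x)=\e\Big[k\cdot W^\perp\Big]_0^\sigma
+\e^2a(x)\int_0^\sigma(k\cdot W)(k\cdot W^\perp)\,d\sigma'+O(\e^2).$$
The integrand is the derivative of $-\frac12(k\cdot W)^2$, so the integral is bounded. Consequently
$$\Omega(t)=\frac{b(X)}\e-k\cdot V^\perp$$
equals $\Omega(0)+O(\e)$ on $[0,T]$. By \eqref{phi} and Lemma~\ref{apriori},
\[
\phi=\int_0^t\Omega(t')\,dt'+k\cdot(X-x)^\perp=t\,\Omega(t)+O(\e).\qedhere
\]
\end{proof}

\subsection{Return to Eulerian variables}

Let $T<T^*$ and $(t,y)\in[0,T]\times\R^2$. Let $x$ be the point such that $X(t,x)=y$; then $x=y+O(\e)$.

\begin{proof}[Proof of Theorem \ref{velocity}]
Equation \eqref{theta} at $(t,y)$ reads $F(\theta_\e)=t\,b(y)/\e$, where
$$F(\theta)=\theta+t\,k(y)\cdot\big(e^{i\theta}u_0(y)\big)^\perp.$$
We have
$$F'(\theta)=1+t\,k(y)\cdot\big(e^{i\theta}u_0(y)\big)\geq1-T/T^*>0,$$
so $\theta_\e$ exists, is unique, and is continuous in $(t,y)$. Since $k$ and $u_0$ are bounded and Lipschitz, Proposition~\ref{phase} says that $F(\phi(t,x))=t\,b(y)/\e+O(\e)$. Therefore
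\begin{equation}\label{compare}
\phi(t,x)=\theta_\e(t,y)+O(\e),
\end{equation}
and
$$u(t,y)=e^{i\phi(t,x)}u_0(x)=e^{i\theta_\e(t,y)}u_0(y)+O(\e).$$

If $T^*<\infty$, there is a point $y_0$ where neither $u_0$ nor $\nabla b$ vanishes. Let $T/2\leq t\leq T$. The continuous function $\theta_\e=tb/\e+O(1)$ increases by $\pi$ between $y_0$ and some point whose distance to $y_0$ is at most a fixed multiple of $\e$. The values of $u$ at these two points differ in norm by $2|u_0(y_0)|+o(1)$. This rules out any uniform H\"older bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
The denominator in the statement is $F'(\theta_\e)$. By Proposition~\ref{DX} and \eqref{compare}, $J(t,x)=F'(\theta_\e)+O(\e)$. Hence \eqref{solution} gives, almost everywhere,
$$\Big|\rho(t,y)-\frac{\rho_0(x)}{F'(\theta_\e(t,y))}\Big|\leq C\e\,\|\rho_0\|_{L^\infty}.$$
It remains to replace $\rho_0(x)$ by $\rho_0(y)$. If $\rho_0$ is uniformly continuous, the difference tends to $0$ uniformly. In general it tends to $0$ in $L^\infty([0,T],L^p_{loc})$. Indeed $\rho_0$ can be approximated in $L^p_{loc}$ by continuous functions with compact support, and composition with $X(t,\cdot)^{-1}$ is uniformly bounded on $L^p$ because $J\leq C$.
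\end{proof}

\appendix
\section{Necessity of the amendments}

In (a) and (b) we take $b=2+\sin x_1$, fix any $t\in\,]0,1[$, and let $\e=t/(\pi n)$ with $n\to\infty$. Then $k(0)=(1/2,0)$ and $tb(0)/\e=2\pi n$. All the functions involved are continuous, so it is enough to compare them at $(t,0)$.

\smallskip
(a) \emph{The sign in the phase.} Let $u_0=(0,1)$, and let $\eta\in\,]0,1/2[$ solve $\eta=(t/2)\cos\eta$. Equation \eqref{theta} gives $\theta_\e(t,0)=2\pi n-\eta$, whereas the equation with a plus sign gives $2\pi n+\eta$. The two velocity profiles differ in norm by $2\sin\eta$ for all $n$. By Theorem~\ref{velocity}, the second one does not approximate $u_\e$.

\smallskip
(b) \emph{The density.} Let $u_0=(1,0)$ and $\rho_0=1$. With either sign, $\theta_\e(t,0)=2\pi n$. By Theorem~\ref{density}, $\rho_\e(t,0)$ tends to $(1+t/2)^{-1}$, and not to $1+t/2$.

\smallskip
(c) \emph{Discontinuous densities.} Let $b=1$ and $u_0=(1,0)$. Then
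$$X=x+\gamma(t),\qquad\gamma(t)=\e\big(\sin(t/\e),\,1-\cos(t/\e)\big).$$
If $\rho_0$ is the indicator function of $\{x_1>0\}$, then $\|\rho_\e-\rho_0\|_{L^\infty([0,T]\times\R^2)}=1$ for all $\e$.

\smallskip
(d) \emph{Global regularity for $s>2$.} Keep $u_0$ and $\gamma$ as in (c). The arc $\gamma([0,\e])$ lies on the graph $x_2=\e f(x_1/\e)$, for a fixed $f\in C_c^\infty(\R)$. Choose smooth functions $\psi$ and $\chi$ with values in $[0,1]$ such that $\psi=0$ on $]-\infty,0]$, $\psi=1$ on $[1/2,+\infty[$, and $\chi$ has compact support and equals $1$ on the unit disc. For $0<\delta\leq\e\ll1$, the functions
$$b(x)=1+\delta^2\chi(x)\,\psi\Big(\frac{x_2-\e f(x_1/\e)}\delta\Big)$$
are uniformly bounded in $W^{2,\infty}$.

Let $\e/2\leq t\leq\e$. For $h\leq0$, the arc $\gamma([0,\e])+ih$ lies in $\{b=1\}$, so it is still a trajectory. By \eqref{phi}, every trajectory satisfies $|X-x-\gamma|\leq\e\delta^2$ on $[0,\e]$. The one that reaches $\gamma(t)+i\delta$ at time $t$ has therefore stayed within $2\e\delta^2$ of $\gamma+i\delta$, hence in $\{b=1+\delta^2\}$. Thus
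$$u(t,\gamma(t)+ih)=e^{it/\e}\quad(h\leq0),\qquad u(t,\gamma(t)+i\delta)=e^{i(1+\delta^2)t/\e}.$$
Taylor's formula at $h=0$ gives $\|u(t)\|_{W^{s,\infty}}\geq c\,\delta^{2-s}$ for $2<s\leq3$.

Now add to the constant $1$ widely separated translates of these perturbations, one for each pair $(\e,\delta)=(1/m,1/n)$ with $n\geq m\geq m_0$. The resulting field satisfies (H0) and (H1). Yet for every large $m$ and every $s>2$, $u_{1/m}$ does not belong to $L^\infty([0,T],W^{s,\infty}(\R^2))$.

\end{document}
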